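# A short proof of the cloud decomposition for particles with elastic collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Menshikov, Popov and Wade proved that a finite system of lattice particles with elastic collisions splits into stable clouds, determined by a concave majorant. We give a short, self-contained proof of their full theorem from one summation-by-parts identity and three test functions. The proof also gives the optimal separation exponent and the exact non-degeneracy condition for separation.

## 1. The theorem

Fix masses $m_i>0$ and rates $a_i,b_i\ge0$ for $1\le i\le N$. Let $X(t)$ be the continuous-time Markov chain on $\{x\in\mathbb Z^N:x_1\le\dots\le x_N\}$ in which particle $i$ jumps by $-1$ and $+1$ at the respective rates

$$
A_i(x)=\frac{\mathbf 1\{x_{i-1}<x_i\}}{m_i}\sum_{n\ge i:\ x_n=x_i}m_na_n,
\qquad
B_i(x)=\frac{\mathbf 1\{x_i<x_{i+1}\}}{m_i}\sum_{n\le i:\ x_n=x_i}m_nb_n .
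$$

Here $x_0=-\infty$ and $x_{N+1}=+\infty$. The initial state is deterministic and arbitrary. For a function $F$ of the configuration, we write $F(t)$ for $F(X(t))$.

For $0\le k\le N$ put

$$
M_k=\sum_{i\le k}m_i,\qquad U_k=\sum_{i\le k}m_i(a_i-b_i),\qquad h_k=\overline U(M_k)-U_k\ge0,
$$

where $\overline U$ is the least concave majorant of the points $(M_k,U_k)$. Let $0=k_0<\dots<k_\nu=N$ be all the indices with $h_k=0$. The *clouds* are $\mathcal C_j=\{k_{j-1}+1,\dots,k_j\}$. The majorant is linear on $[M_{k_{j-1}},M_{k_j}]$. Call its slope there $v_j$, so that $v_1\ge\dots\ge v_\nu$. The width of cloud $j$ and its gap to the next cloud are

$$
\Delta_j=x_{k_j}-x_{k_{j-1}+1},\qquad L_j=x_{k_j+1}-x_{k_j}.
$$

**Theorem.**

**(a)** For every $j$ and every $i\in\mathcal C_j$, we have $X_i(t)/t\to-v_j$ almost surely.

**(b)** There are $C,\delta>0$, depending only on the masses and rates, such that for every $j$ and all $s\ge0$,

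$$
\sup_{t\ge0}\mathbb P(\Delta_j(t)\ge s)\le C\big(1+e^{C\Delta_j(0)}\big)e^{-\delta s}.
$$

Moreover, $\limsup_{t\to\infty}\Delta_j(t)/\log t<\infty$ almost surely.

**(c)** Let $j<\nu$. If $v_j>v_{j+1}$, then $L_j(t)/t\to v_j-v_{j+1}$ almost surely. Suppose instead that $v_j=v_{j+1}$ and

$$
a_i+b_i>0\quad\text{for some }i\in\mathcal C_j\cup\mathcal C_{j+1}. \tag{ND}
$$

Then for every $\varepsilon\in(0,1/4)$, almost surely,

$$
\lim_{t\to\infty}\frac1{t^{1-\varepsilon}}\int_0^t\mathbf 1\{L_j(s)\le t^\varepsilon\}\,ds=0, \tag{1}
$$

and $\liminf_{t\to\infty}L_j(t)=0$.

### Previous work

This is the cloud decomposition theorem of Menshikov, Popov and Wade [5, Theorem 1.10]. They assume that $\sum_{i\in\mathcal C_j}a_i>0$ and $\sum_{i\in\mathcal C_j}b_i>0$ for every $j$, and they obtain (1) for some $\varepsilon>0$. The case $\nu=1$ gives the stability criterion conjectured in [4]. We know of no other proof of the theorem. For rank-based diffusions, a related description of clouds appears in Reygner's survey [6, §2.3].

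In [5], part (b) is proved by estimating a Lyapunov function along the jump chain, passing to fixed time steps, and applying a theorem of Hajek [2]. The separation (1) needs a submartingale occupation lemma proved by excursion analysis, followed by a multiscale induction over the number of large gaps. The speeds are then deduced from the separation and a coupling with independent subsystems.

### What is new

We reverse the order of the argument. The speeds come first, from one second-moment bound. That bound also shows that neighbouring clouds exchange only $O(\sqrt t)$ expected momentum by time $t$. Each gap can then be treated on its own, using one convex function. For (b), a sum of exponentials of pairwise distances satisfies a closed linear drift inequality.

The proof needs no excursions, multiscale induction, subsystem coupling or external drift theorem. Its tools are Dynkin's formula, the Borel–Cantelli lemma, elementary facts about Poisson processes, and the almost sure boundedness of nonnegative supermartingales.

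The statement is also slightly stronger than in [5]. Parts (a) and (b) need no non-degeneracy assumption, and (ND) is necessary for (1). The range $\varepsilon<1/4$ is optimal, whereas the exponent from the induction in [5] tends to zero as the number of equal-speed clouds grows.

### Ideas taken from elsewhere

Summation by parts against $h_k$ inside a cloud appears in the proof of [5, Lemma 3.4]. The supermartingale used for recurrence is that of [5, Lemma 4.4]. We derive both below. Section 3 is a lattice version of the convexity argument for normally reflected diffusions. That argument goes back to Tanaka [7], and Jourdain and Reygner [3] used it to relate rank-based diffusions to the sticky particles of Brenier and Grenier [1]. Bounding an occupation time by the drift of a convex function is the idea behind the Itô–Tanaka formula.

## 2. The identity

Multiplying all masses by a constant changes neither the process, the clouds nor the slopes. So assume $M_N=1$, and put $\mu=\min_i m_i$.

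Let $\Lambda\ge1$ bound the total jump rate. Realise $X$ so that it jumps only at the times of a Poisson process $\Pi$ of rate $\Lambda$. Since $\Pi(t)$ has all exponential moments, Dynkin's formula holds at bounded stopping times for functions of at most exponential growth. This covers every function used below. Write $\mathcal G$ for the generator and $d_i=\mathcal Gx_i=B_i-A_i$ for the drift of particle $i$.

For $0\le k\le N$ define

$$
\alpha_k=\sum_{n>k:\ x_n=x_k}m_na_n,\qquad
\beta_k=\sum_{n\le k:\ x_n=x_{k+1}}m_nb_n,\qquad
p_k=\alpha_k+\beta_k .
$$

We think of $p_k$ as the *pressure* between particles $k$ and $k+1$. It is nonnegative, and **$p_k=0$ unless $x_k=x_{k+1}$**. In particular $p_0=p_N=0$. The rates can be written as

$$
m_iA_i=m_ia_i+\alpha_i-\alpha_{i-1},\qquad m_iB_i=m_ib_i+\beta_{i-1}-\beta_i. \tag{2}
$$

Indeed, if $x_{i-1}<x_i$, then $\alpha_{i-1}=0$ and $m_iA_i=m_ia_i+\alpha_i$. If $x_{i-1}=x_i$, then $A_i=0$ and $\alpha_{i-1}=m_ia_i+\alpha_i$. The formula for $B_i$ is symmetric.

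Put $w_i=-v_j$ for $i\in\mathcal C_j$. Then $w_1\le\dots\le w_N$, and for $0<k<N$, **$h_k=0$ unless $w_k=w_{k+1}$**. By definition, $h_i-h_{i-1}=m_i(b_i-a_i-w_i)$. Together with (2), this gives

$$
m_i(d_i-w_i)=(p_{i-1}-h_{i-1})-(p_i-h_i).
$$

Multiply by arbitrary real numbers $y_i$ and sum by parts. Whenever $l<r$ and $h_l=h_r=0$, we obtain

$$
\sum_{l<i\le r}m_iy_i(d_i-w_i)=p_l\,y_{l+1}-p_r\,y_r+\sum_{l<k<r}(p_k-h_k)(y_{k+1}-y_k). \tag{$*$}
$$

## 3. Speeds: proof of (a)

Apply $(*)$ with $l=0$, $r=N$ and $y=x-tw$, where $t\ge0$. The boundary terms vanish. By the two properties in bold,

$$
(p_k-h_k)(y_{k+1}-y_k)=-t\,p_k(w_{k+1}-w_k)-h_k(x_{k+1}-x_k)\le0 .
$$

Writing $\|y\|^2=\sum_i m_iy_i^2$, we therefore have

$$
(\partial_t+\mathcal G)\|x-tw\|^2=2\sum_i m_iy_i(d_i-w_i)+\sum_i m_i(A_i+B_i)\le\Lambda .
$$

Dynkin's formula gives

$$
\mathbb E\|X(t)-tw\|^2\le\|X(0)\|^2+\Lambda t. \tag{3}
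$$

Thus $\sum_n\mathbb E\|X(n^2)/n^2-w\|^2<\infty$, so $X(n^2)/n^2\to w$ almost surely. By the strong law for $\Pi$, there are almost surely $o(n^2)$ jumps between times $n^2$ and $(n+1)^2$. Hence $X(t)/t\to w$ almost surely. This proves (a), and with it the first assertion of (c). ∎

## 4. Stability: proof of (b)

Let $h_*$ be the minimum of $1$ and all nonzero $h_k$, and put $\delta=\mu h_*/(2\Lambda)\le1$. Fix a cloud $\mathcal C_j=\{l+1,\dots,r\}$ and define

$$
W=\sum_{i,n\in\mathcal C_j}m_im_n\,e^{\delta(x_i-x_n)},
\qquad\text{so that}\qquad
\mu^2e^{\delta\Delta_j}\le W\le e^{\delta\Delta_j}.
$$

A jump changes $x_i-x_n$ by at most $1$, and $e^z\le1+z+z^2$ for $|z|\le1$. Hence

$$
\mathcal Ge^{\delta(x_i-x_n)}\le e^{\delta(x_i-x_n)}\big(\delta(d_i-d_n)+\Lambda\delta^2\big).
$$

Summing with weights $m_im_n$ gives

$$
\mathcal GW\le\delta\sum_{i\in\mathcal C_j}m_iy_id_i+\Lambda\delta^2W,
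\qquad\text{where}\quad
y_i=2\sum_{n\in\mathcal C_j}m_n\sinh\big(\delta(x_i-x_n)\big).
$$

These $y_i$ have three properties:

- By antisymmetry, $\sum_{i\in\mathcal C_j}m_iy_i=0$.
- Each $y_i$ is the same increasing function of $x_i$. So for $l<k<r$ we have $y_{k+1}\ge y_k$ and $p_k(y_{k+1}-y_k)=0$.
- At the two ends, $y_{l+1}\le0\le y_r$ and $y_r\ge2\mu\sinh(\delta\Delta_j)\ge\mu(W-1)$.

Since $w$ is constant on the cloud and $h_k\ge h_*$ for $l<k<r$, identity $(*)$ yields

$$
\sum_{i\in\mathcal C_j}m_iy_id_i\le-h_*(y_r-y_{l+1})\le\mu h_*(1-W)=2\Lambda\delta(1-W).
$$

Therefore

$$
\mathcal GW\le\Lambda\delta^2(2-W).
$$

Dynkin's formula applied to $e^{\Lambda\delta^2t}(W-2)$ gives $\mathbb EW(t)\le2+W(0)$. By Markov's inequality,

$$
\mathbb P(\Delta_j(t)\ge s)\le\mu^{-2}\big(2+e^{\delta\Delta_j(0)}\big)e^{-\delta s}. \tag{4}
$$

This is the required bound, with $C=2\mu^{-2}$.

For $t\in[n,n+1]$ we have $\Delta_j(t)\le\Delta_j(n)+\big(\Pi(n+1)-\Pi(n)\big)$. Both terms have exponential tails, uniformly in $n$. By Borel–Cantelli, both are almost surely $O(\log n)$. ∎

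## 5. Equal speeds: proof of (c)

Let $I=\mathcal C_j=\{l+1,\dots,k\}$ and $J=\mathcal C_{j+1}=\{k+1,\dots,r\}$, with total masses $m_I,m_J\in[\mu,1]$. Assume $v_j=v_{j+1}$ and (ND). The distance between the two centres of mass is

$$
\Gamma=\frac1{m_J}\sum_{i\in J}m_ix_i-\frac1{m_I}\sum_{i\in I}m_ix_i,
\qquad\text{and}\qquad
0\le\Gamma\le L_j+\Delta_j+\Delta_{j+1}.
$$

In this section $O(\cdot)$ refers to $t\ge1$, with constants depending on the masses, the rates and $X(0)$.

**The pressure.** Take $y\equiv1$ in $(*)$, on $I$ and on $J$. The equal speeds cancel, leaving

$$
\mathcal G\Gamma=\frac{p_k-p_r}{m_J}+\frac{p_k-p_l}{m_I}\le\frac{2p_k}{\mu}. \tag{5}
$$

Taking $y\equiv1$ on $\{1,\dots,k\}$ gives $p_k=\sum_{i\le k}m_i(w_i-d_i)$. So by Dynkin's formula, Cauchy–Schwarz and (3),

$$
\mathbb E\int_0^tp_k(s)\,ds=\sum_{i\le k}m_i\,\mathbb E\big[X_i(0)+tw_i-X_i(t)\big]=O(\sqrt t). \tag{6}
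$$

**An occupation bound.** A right jump in $I$ or a left jump in $J$ lowers $\Gamma$ by at least $\mu$. Let $\rho$ be the total rate of these jumps. Using $m_i\le1$ and telescoping (2), we get

$$
\rho\ge\sum_{i\in I}m_iB_i+\sum_{i\in J}m_iA_i\ge\kappa-p_k,
\qquad\text{where}\quad
\kappa=\sum_{i\in I}m_ib_i+\sum_{i\in J}m_ia_i .
$$

The constant $\kappa$ is positive. Otherwise $m_Iv_j=\sum_Im_ia_i\ge0$ and $m_Jv_{j+1}=-\sum_Jm_ib_i\le0$. Then $v_j=v_{j+1}$ would force all rates in $I\cup J$ to vanish, contrary to (ND).

For $R\ge1$ let $f(z)=(\max\{R-z,0\})^2$. On $[0,\infty)$ we have $0\le f\le R^2$ and $-2R\le f'\le0$. The remainder $f(z')-f(z)-f'(z)(z'-z)$ is nonnegative by convexity, and it equals $(z'-z)^2$ when $z'\le z\le R$. Hence, by (5) and the bound on $\rho$,

$$
\mathcal G(f\circ\Gamma)\ \ge\ f'(\Gamma)\,\mathcal G\Gamma+\mu^2\rho\,\mathbf 1\{\Gamma\le R\}
\ \ge\ \mu^2\kappa\,\mathbf 1\{\Gamma\le R\}-\frac{5R}{\mu}\,p_k .
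$$

For every bounded stopping time $\sigma$, Dynkin's formula now gives

$$
\mu^2\kappa\;\mathbb E\int_0^\sigma\mathbf 1\{\Gamma(s)\le R\}\,ds\ \le\ R^2+\frac{5R}{\mu}\,\mathbb E\int_0^\sigma p_k(s)\,ds. \tag{7}
$$

**Separation.** Put

$$
T(t)=\int_0^t\mathbf 1\{L_j(s)\le t^{1/4}\}\,ds .
$$

If $L_j\le t^{1/4}$, then either $\Gamma\le3t^{1/4}$ or one of $\Delta_j,\Delta_{j+1}$ exceeds $t^{1/4}$. Use (7) with $\sigma=t$ and $R=3t^{1/4}$, together with (6) and (4). This gives

$$
\mathbb ET(t)=O\big(t^{1/2}+t^{3/4}+t\,e^{-\delta t^{1/4}}\big)=O(t^{3/4}).
$$

For $\varepsilon<1/4$ it follows that $\sum_n2^{-n(1-\varepsilon)}\,\mathbb ET(2^n)<\infty$, so $T(2^n)=o(2^{n(1-\varepsilon)})$ almost surely. Since $T$ is nondecreasing, $T(t)=o(t^{1-\varepsilon})$ almost surely. For $t\ge1$ the integral in (1) is at most $T(t)$, so (1) follows.

**Recurrence.** Let $\tau=\inf\{t\ge0:L_j(t)=0\}$. Before $\tau$ we have $p_k=0$. Take $\sigma=t\wedge\tau$ in (7) and let $t\to\infty$. Almost surely, for every integer $R\ge1$, the process $\Gamma$ spends only finite time in $[0,R]$ before $\tau$.

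On the other hand, (5) shows that $\Gamma(t\wedge\tau)$ is a nonnegative supermartingale, so its path is almost surely bounded. These two facts force $\tau<\infty$ almost surely. This holds for every initial state, so the Markov property at integer times gives $\liminf_{t\to\infty}L_j(t)=0$ almost surely. ∎

This completes the proof of the theorem.

## 6. Complements

**The stability criterion [5, Theorem 1.3].** We have $\nu=1$ exactly when $U_k/M_k<U_N/M_N$ for all $0<k<N$. In that case (a) gives the common speed $-U_N/M_N$, and the bounds in (b) hold for $X_N-X_1$.

Conversely, suppose that $\nu\ge2$ and some rate is nonzero. Choose $j<\nu$ satisfying (ND). Either case of (c) implies that, almost surely, $L_j(s)>s^{1/5}$ at arbitrarily large times $s$. So $X_N-X_1$ is not $O(\log t)$, and the criterion is necessary. The case where all rates vanish must be excluded from this converse, since then nothing moves.

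**Condition (ND) is necessary for (1).** Suppose that (ND) fails, and put $k=k_j$. Whenever $L_j\ge1$, we have $A_k\le a_k=0$ and $B_{k+1}\le b_{k+1}=0$, so the gap cannot increase. Thus $L_j(t)\le\max\{1,L_j(0)\}$ for all $t$, and (1) fails for every $\varepsilon>0$.

**The range $\varepsilon<1/4$ cannot be enlarged.** Take two particles of equal mass, started together, with all $a_i=b_i=1$. Then $L_1$ has the law of $|S|$, where $S$ is a simple symmetric random walk of rate $4$.

By the local central limit theorem, there are $c,c'>0$ such that, for large $t$, we have $\mathbb ET(t)\ge ct^{3/4}$, while from any starting point $\mathbb ET(t)\le c't^{3/4}$. The upper bound and the Markov property give $\mathbb E[T(t)^2]\le2(c't^{3/4})^2$. So $t^{-3/4}T(t)$ is uniformly integrable with mean at least $c$, and it cannot tend to $0$ almost surely. For $\varepsilon\ge1/4$ and $t\ge1$, the expression in (1) is at least $t^{-3/4}T(t)$. Hence (1) fails for these $\varepsilon$.
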